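\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\Gcl}{\Gamma_{\mathrm{cl}}}
\newcommand{\Gst}{\Gamma_{\mathrm{st}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\begin{document}

\title[Metastability for sparse ERG]{Metastability and Limit Theorems for Sparse Exponential Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the attractive edge-triangle model with edge fugacity between $1/n$ and $n^{-c}$. Unless the triangle weight is very small, this model is degenerate: its equilibrium is an almost complete graph. We determine how long the Glauber dynamics remains sparse, and what it samples meanwhile. Below an explicit spinodal curve, we find the logarithm of the mixing time with its exact leading constant. The collapse is nucleated either by a clique or by a single vertex of large degree. For bounded triangle weight, the mixing time drops to order $\log n$ above the spinodal. Below it, the dynamics reaches in time $O(\log n)$ a metastable state, in which the edge count obeys a law of large numbers and a central limit theorem. At bounded mean degree and triangle weight $\gamma=o(\log n)$ bounded away from zero, the sparse phase lives for a time $\exp\{(\frac23+o(1))\gamma^{-2}\log^3n\}$. This establishes the barrier predicted by Burda, Jurkiewicz and Krzywicki.

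\par\bigskip\noindent
{\it MSC 2020:} 05C80, 60J27, 60F05, 82C26.
\par\smallskip\noindent
{\it Keywords:} exponential random graphs, degeneracy, metastability, nucleation, mixing time, cluster expansion.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Exponential random graphs} are Gibbs measures on graphs whose energy is a combination of subgraph counts. The basic example is the edge-triangle model of Strauss \cite{Str}, designed to reproduce the transitivity of social networks. In applications these models are simulated by Markov chains, and the networks to be described are usually sparse.

Most of the rigorous theory concerns dense graphs. There the free energy and the phase diagram were found in \cite{CD,RY}. Bhamidi, Bresler and Sly \cite{BBS} separated fast from exponentially slow mixing of the Glauber dynamics, and Bresler, Nagaraj and Nichani \cite{BNN} proved fast mixing within a phase. Bianchi, Collet and Magnanini \cite{BCM} studied limit theorems for the edge density. That programme was continued in \cite{FLSZ,Win} and, at the critical point, in \cite{LSSX,MZ}.

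The sparse model behaves differently. Already for a triangle weight of order $n^{-1}\log n$, its equilibrium becomes an almost complete graph \cite{Jon,LLL}. This \emph{degeneracy} is a well-known obstacle in practice \cite{Sni,Han}. Rigorous results on sparse phases therefore keep the triangle weight below this threshold, or modify the Hamiltonian \cite{CoD,CHH,LLL}. Burda, Jurkiewicz and Krzywicki \cite{BJK} proposed another point of view. From perturbation theory and simulations at bounded mean degree, they argued that a barrier growing with $n$ protects the sparse phase until the triangle weight is of order $\log n$, and that this phase is the physically relevant one. To our knowledge, no rigorous construction of this phase or estimate of its lifetime was available.

We provide both, for edge densities from $1/n$ to $n^{-c}$. Our main result (Theorem \ref{thm:life}) gives the exact first-order asymptotics of the logarithm of the lifetime, and of the mixing time, below a spinodal curve. Two nucleation mechanisms compete, and each prevails in part of the phase diagram. For bounded triangle weight we complete the picture. Above the spinodal the sparse phase disappears in logarithmic time (Theorem \ref{thm:fast}). Below it, the dynamics quickly reaches a metastable measure and keeps that law for almost the whole lifetime, on the logarithmic scale (Theorem \ref{thm:meta}). Under this measure we prove sparse counterparts of the law of large numbers and of the central limit theorem considered in \cite{BCM} (Theorem \ref{thm:clt}).

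We write the model as a gas of clusters of triangles, in the manner of Edwards and Sokal \cite{ES}. Following Penrose and Lebowitz \cite{PL}, we define the metastable state by forbidding supercritical clusters. The main new ingredient is Proposition \ref{prop:key}, which bounds the total weight of the remaining clusters. It is sharp at once for small clusters, for critical cliques and for critical stars. Cliques and stars are familiar from upper tails of triangle counts \cite{HMS,AGG}, and the idea that dense cores have negligible entropy comes from \cite{HMS}. Metastability caused by one vertex was observed for dense graphs in \cite{BNN}.

Section 2 introduces the model and Section 3 states the results. Section 4 develops the cluster representation, and Section 5 derives the limit theorems from it. Section 6 proves the lower bound on the lifetime and the relaxation to the metastable state. Section 7 proves the matching upper bound, and Section 8 treats the region above the spinodal. Section 9 compares the results with the mean-field approximation.

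\section{Model and background}

\subsection{Sparse edge-triangle model}
We identify a graph $G$ on $[n]$ with its edge set, write $T(G)$ for its number of triangles, and set $N=\binom n2$. In the parametrization of \cite{BCM}, the model is the probability measure $\mu$ proportional to
\[
\nu(G)=\exp\Big(\frac\alpha n\,T(G)+h|G|\Big).
\]
We let $\alpha$ and $h$ depend on $n$, and put
\[
p=e^h,\qquad L=-h,\qquad \gamma=\frac\alpha n,\qquad w=e^\gamma-1,\qquad \beta=nwp^2 .
\]
Unless stated otherwise we assume, for some fixed small $c>0$, that
\begin{equation}\label{A}
c/n\le p\le n^{-c},\qquad 0<\gamma=o(\log n).
\end{equation}
In particular $L\asymp\log n$ and $w\le n^{o(1)}$. Inequalities are asserted for large $n$, and ``whp'' means with probability tending to one. When we distinguish cases, we pass to subsequences.

\subsection{Glauber dynamics}
Let $\sigma(x)=e^x/(1+e^x)$. Every pair of vertices has a Poisson clock of rate one. When it rings, we draw a fresh uniform variable in $[0,1]$. The pair is declared an edge if and only if this variable is at most $\sigma(\gamma k-L)$, where $k$ is the number of common neighbors of the pair. The resulting chain is reversible for $\mu$. One unit of time corresponds to $N$ updates on average.

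We denote by $X_t$ the chain started from the empty graph, and by $\tau$ its hitting time of the complete graph $K_n$. We write $\tmix$ for the worst-case mixing time at total variation distance $1/4$. Using the same clocks and uniform variables gives a coupling that is monotone in the initial graph, in $p$ and in $\gamma$. All initial conditions have coalesced at time $\tau$, so
\begin{equation}\label{mixhit}
\tmix\le 4\,\E\tau .
\end{equation}
We will use the censoring inequality for monotone systems in the following form.

\begin{theorem}[\cite{PW}, Thm.~1.1]\label{thm:PW}
Start from the empty graph, and discard some updates by a rule that is independent of the uniform variables. The graph obtained at time $t$ is stochastically dominated by $X_t$.
\end{theorem}

\subsection{Phase diagram}
We call the curve $\beta=1/(2e)$ the \emph{spinodal}. Suppose that
\begin{equation}\label{S}
\beta\le \frac1{2e}-c .
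\end{equation}
Let $q$ be the smallest solution of
\[
q=p\,e^{nwq^2},\qquad\text{and put}\qquad b=nwq^2 .
\]
Since $be^{-2b}=\beta$, the number $b$ lies in $(0,\frac12)$ and is bounded away from $\frac12$. Also $p\le q\le 2p$.

Two barriers are relevant. First, a clique on $k$ vertices has energy about $Lk^2/2-\gamma k^3/6$, which is maximal at $k=2L/\gamma$. The corresponding number of edges and energy are
\[
m_*=\frac{2L^2}{\gamma^2},\qquad \Gcl=\frac{Lm_*}{3}=\frac{2L^3}{3\gamma^2}.
\]
Second, let $s>1$ solve $s/(e^s-1)=b$, and define
\[
\kappa=b-1+\frac s2=\frac s2\coth\frac s2-1,\qquad d_*=\frac{s}{wq},\qquad \Gst=\kappa d_* .
\]
Convexity of $\kappa$ as a function of $s$ gives $\kappa\ge s/13$. The function $(b-\log b)-(y-\log y)$ is positive exactly on $(b,b+s)$, and
\begin{equation}\label{integral}
\int_b^{b+s}\big[(b-\log b)-(y-\log y)\big]\,dy=s\kappa=wq\,\Gst .
\end{equation}
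Heuristically, a vertex of degree $x$ in a background of density $q$ loses edges at rate $x$ and gains them at rate $npe^{wqx}$. The logarithm of the ratio of these rates is the integrand at $y=wqx$. Thus $\Gst$ is the cost of turning one vertex into a hub. Hubs accumulate only if $\alpha q>2L$, and accordingly we set
\begin{equation}\label{Gamma}
\Gamma=\begin{cases}\Gcl&\text{if }\alpha q\le(2-c)L\quad\text{(the \emph{hub-free regime}),}\\ \min\{\Gcl,\Gst\}&\text{otherwise.}\end{cases}
\end{equation}
By \eqref{A}, $\Gamma/\log n\to\infty$.

\section{Main results}

The equilibrium threshold for degeneracy is $\alpha\sim3L$; see \cite{Jon} and \cite[Prop.~2.1]{LLL}. Our first two theorems describe the dynamics beyond it.

\begin{theorem}[Lifetime of the sparse phase]\label{thm:life}
Assume \eqref{S}, $\alpha\ge(3+c)L$ and $|\alpha q-2L|\ge cL$. Then
\[
\frac{\log\tmix}{\Gamma}\longrightarrow1,\qquad\text{and}\qquad \frac{\log\tau}{\Gamma}\longrightarrow1\quad\text{in probability.}
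\]
\end{theorem}

\begin{theorem}[Collapse above the spinodal]\label{thm:fast}
If $\gamma=O(1)$ and $\beta\ge\frac1{2e}+c$, then $\tmix\asymp\E\tau\asymp\log n$.
\end{theorem}

Under \eqref{S}, Definition \ref{def:pi} constructs a probability measure $\pi$ on graphs, which we call the metastable state. It is what a simulation actually samples.

\begin{theorem}[Relaxation to the metastable state]\label{thm:meta}
Assume \eqref{S} and $\gamma=O(1)$. There is a constant $A$ such that, for every $\varepsilon>0$ and all large $n$,
\[
\|\P(X_t\in\cdot\,)-\pi\|_{\rm TV}\le n^{-2}\qquad\text{whenever}\qquad A\log n\le t\le e^{(1-\varepsilon)\Gamma}.
\]
\end{theorem}

\begin{theorem}[LLN and CLT]\label{thm:clt}
Assume \eqref{S}, and let $S_n$ be the number of edges. Then
\[
\E_\pi S_n\sim Nq,\qquad \operatorname{Var}_\pi S_n\sim\frac{Nq}{1-2b},
\]
and the standardized $S_n$ is at Kolmogorov distance $O((Nq)^{-1/2})$ from the standard Gaussian law. If $\alpha\le(3-c)L$, the same holds under $\mu$.
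\end{theorem}

Two special cases illustrate Theorem \ref{thm:life}.

\begin{corollary}[Bounded mean degree]\label{cor:bd}
Let $p=\lambda/n$ with $\lambda>0$ fixed. If $c\le\gamma=o(\log n)$, then
\[
\log\tmix\sim\frac{2\log^3n}{3\gamma^2}.
\]
If instead $\gamma\ge c\log n$, then $\tmix\le n^{O(1)}$.
\end{corollary}

So the collapse becomes visible in polynomial time exactly when $\gamma$ reaches order $\log n$. This is the scale found in \cite{BJK}, whose simulations kept the number of edges fixed. The second assertion lies outside \eqref{A}; it follows from Proposition \ref{prop:clique}, monotonicity in $\gamma$ and \eqref{mixhit}.

\begin{corollary}[Interaction of order one]
Let $p=n^{-a}$ with $0<a<\frac12$, and fix $\beta\in(0,\frac1{2e})$. Then
\[
\log\tmix\sim\begin{cases}\dfrac{s\kappa e^b}{b}\,n^{1-a}&\text{if }a\le\frac13,\\[3mm] \dfrac{2a^3}{3\beta^2}\,n^{2-4a}\log^3n&\text{if }a>\frac13.\end{cases}
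\]
\end{corollary}

\begin{remark}
There is a further dynamical transition at $\alpha q=2L$. Let $p=n^{-a}$ with $a<\frac12$, and let $\alpha p=\theta L$ with $\theta$ fixed. Then $\log\tmix\sim 2n^2p^2L/(3\theta^2)$ for $\theta<2$, whereas $\log\tmix\sim nL/(2\theta)$ for $\theta>2$.
\end{remark}

\section{Cluster representation and the main estimate}

\subsection{Clusters and the metastable state}
A \emph{cluster} $C$ is a nonempty set of triples of vertices that is connected under the relation of sharing a pair. Its \emph{shadow} $F=F(C)$ is the graph formed by the pairs contained in its triples. A single edge $e$ also counts as a cluster, with no triples and with shadow $\{e\}$. The weight of a cluster is
\[
W(C)=w^{|C|}p^{|F|}.
\]
Let $\cM$ be a random set of \emph{marked} triples, containing each triple independently with probability $w/(1+w)$. The marked triangles of $G$, together with the edges they do not cover, split $G$ into clusters with disjoint shadows. For every set $\cT$ of triangles of $G$,
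\begin{equation}\label{FK}
\nu(G)\,\P(\text{the marked triangles of $G$ are }\cT)=p^{|G|}w^{|\cT|}=\prod_CW(C).
\end{equation}

We call $\gamma\le L^{-3}$ \emph{weak coupling} and $\gamma>L^{-3}$ \emph{strong coupling}. Set
\[
M=\frac{L^4}{\gamma^2},\qquad \Delta=\frac1{wqL},\qquad (D,D_1)=\begin{cases}\big(\frac1{\gamma L^2},\frac1{\gamma L}\big)&\text{at weak coupling,}\\[1mm] \big((\frac L\gamma)^{1/4},(\frac L\gamma)^{1/2}\big)&\text{at strong coupling.}\end{cases}
\]
Then $\Delta\ge n^{c-o(1)}$, $D\to\infty$ and $D_1/D\to\infty$.

\begin{definition}\label{def:pi}
A graph $F$ is \emph{admissible} if
\begin{enumerate}
\item[(i)] $|F|\le M$;
\item[(ii)] every vertex set $S$ spans at most $m_*+D|S|$ edges;
\item[(iii)] outside the hub-free regime, all degrees are at most $d_*$.
\end{enumerate}
A cluster is admissible if its shadow is. A pair $(G,\cM)$ is \emph{good} if all its clusters are admissible, and \emph{bad} otherwise. Let $Z$ be the $\nu\otimes\P$-mass of the good pairs, and let $\hat\pi$ be the restriction of $Z^{-1}\nu\otimes\P$ to them. The metastable state $\pi$ is the law of $G$ under $\hat\pi$.
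\end{definition}

Goodness is preserved when edges or marks are deleted. By \eqref{FK}, under $\hat\pi$ the clusters form a hard-core gas of admissible clusters, with activities $W$ and partition function $Z$.

The $k$-core of a graph is its largest subgraph of minimum degree at least $k$. The other vertices can be \emph{peeled}: they can be removed one at a time, each having fewer than $k$ neighbors when it is removed. For a shadow $F$, let $R$ be its $(D/3)$-core and $K\subseteq R$ its $D_1$-core. Let $B$ be the set of vertices whose degree $d_v$ in $F$ is at least $\Delta$. Define
\[
\Phi(F)=\frac L3|R|+\kappa\sum_{v\in B}d_v ,
\]
where the second term is omitted in the hub-free regime.

\begin{proposition}\label{prop:key}
Assume \eqref{S}. For every $\varepsilon\in(0,1)$ there is $\delta>0$ such that, for every pair $e$,
\[
\sum_{C\ \mathrm{admissible},\ e\in F}W(C)\,e^{\delta|F|+(1-\varepsilon)\Phi(F)}\le(1+\varepsilon)q .
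\]
If $\alpha\le(3-c)L$, the same bound holds for the sum over all clusters, with $\Phi$ replaced by $0$.
\end{proposition}

For the proof, fix $\eta\le\varepsilon/40$ that is also small in terms of $c$, and put
\[
r=(1+\eta)q,\qquad u=wr,\qquad b_r=nwr^2,\qquad m=|F|.
\]
Since $2b$ is bounded away from $1$, there is $\delta>0$ with
\begin{equation}\label{gap}
\log(r/p)-b_r=\log(1+\eta)-(2\eta+\eta^2)b\ge3\delta .
\end{equation}
The core $K$ has at most $2|K|/D_1$ vertices, so (ii) gives $|K|\le(1+o(1))m_*$. The standard bound $T(K)\le(2|K|)^{3/2}/6$ then yields
\begin{equation}\label{KK}
\gamma T(K)\le\big(\tfrac23+o(1)\big)L|R| .
\end{equation}
All error terms in this section are uniform in the cluster.

\subsection{An exploration identity}
Fix a nonempty root graph $R_0$ and consider the following random process. Initially the edges of $R_0$ are \emph{active}, and all other pairs are \emph{new}. At each step we \emph{process} the first active edge $xy$, in some fixed order. This means that we \emph{test} every triple $xyz$ for which neither $xz$ nor $yz$ has been processed. Each new pair $f$ in a tested triple is given a \emph{price} $r_f>0$, which may depend on the past. The triple is accepted, independently of the others, with probability $\rho/(1+\rho)$, where
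\[
\rho=w\prod_{f\text{ new in }xyz}r_f .
\]
The new pairs of the accepted triples become active, and $xy$ ceases to be active.

If $C$ is a cluster with $F\supseteq R_0$, then exactly one run accepts precisely the triples of $C$. In that run, each edge of $F\setminus R_0$ is new in exactly one accepted triple; let $r_f$ be its price there. The probability $Q(C)$ of the run therefore satisfies
\begin{equation}\label{explore}
W(C)=Q(C)\,p^{m}\prod_{f\in F\setminus R_0}r_f^{-1}\prod_{\text{tests}}(1+\rho),\qquad\qquad\sum_CQ(C)\le1 .
\end{equation}
A test without new pairs is a triangle of $F$, and it contributes a factor $e^\gamma$. For the other tests we use $1+\rho\le e^\rho$.

\subsection{Proof of Proposition \ref{prop:key} at weak coupling}
We group the clusters according to $R$, $B$ and $(d_v)_{v\in B}$. We take $R_0=R$ if $R\neq\emptyset$, and $R_0=\{e\}$ otherwise. Note that
\begin{equation}\label{Bsmall}
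|B|\le 2m/\Delta,\qquad w|B|=O(qL^5)\le n^{-c/2},\qquad L|B|^2=o(m).
\end{equation}

\emph{Prices.} For $v\in B$ put
\[
\zeta_v=\frac{d_v}{nr(1-e^{-ud_v})}.
\]
Then $\zeta_v\ge1/b_r\ge1$ and $r\zeta_v\le(d_v+1/u)/n\le2Ld_v/n$. A pair with exactly one endpoint $v$ in $B$ gets the price $r\zeta_ve^{-ui}$. Here $i$ is the number of edges at $v$ processed so far, including the current step. All other pairs get the price $r$. Every price is at most $2L$.

For an edge $f\in F$ at $v\in B$, let $i_f$ be the value of this counter when $f$ becomes active; it is $0$ for root edges. Put $\Sigma_v=\sum_{f\ni v}i_f$. Each edge at $v$ carries a factor $\zeta_ve^{-ui_f}\le e^{O(L)}$, except for edges inside $B$ and root edges. There are at most $|B|^2$ edges inside $B$. Since $R$ has at most $6|R|/D$ vertices, at most $6|B||R|/D=o(|R|/L)$ of its edges meet $B$. Finally, $L=o(m)$ if $B\ne\emptyset$. Hence
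\begin{equation}\label{prices}
\prod_{f\in F\setminus R_0}r_f\ \ge\ r^{m-|R_0|}\,e^{-o(m)}\prod_{v\in B}\zeta_v^{d_v}e^{-u\Sigma_v}.
\end{equation}

\emph{Exceptional tests.} At most $m|B|$ tests have their third vertex $z$ in $B$. At most $2m|B|$ further tests have a single new pair which meets $B$, because such a test is determined by a vertex of $B$ and an oriented edge of $F$. All these tests have $\rho\le4L^2w$. When an edge $xy$ inside $B$ is processed, the tests with $z\notin B$ and two new pairs have $\sum\rho\le nw\,r\zeta_x\,r\zeta_y\le4L^2wd_x$. Altogether, these three kinds of tests have $\sum\rho=O(L^2w|B|m)=o(m)$.

\emph{Other tests with two new pairs.} A processed edge disjoint from $B$ contributes at most $b_r$ to $\sum\rho$, and there are $m-\sum_Bd_v+o(m)$ such edges. The edges at $v\in B$ contribute at most
\[
\sum_{i=1}^{d_v}b_r\zeta_ve^{-ui}\le nr\zeta_v(1-e^{-ud_v})=d_v .
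\]

\emph{Other tests with one new pair.} These have $\rho=u$. We charge each of them to the common vertex of its two edges that are not new. A vertex $x\notin B$ is charged at most $d_x^2/2\le\Delta d_x/2$ times. The total for these vertices is at most $u\Delta m=o(m)$.

Now let $v\in B$, and let $f$ be the $j$-th edge at $v$ to be processed. It is active during the processing of exactly $j-1-i_f$ other edges at $v$. Summing over $f$, we see that $v$ is charged at most $d_v^2/2-\Sigma_v$ times. The term $\Sigma_v$ cancels the one in \eqref{prices}, which is the reason for our choice of prices.

\emph{Tests without new pairs.} Peeling gives $\gamma T(F)\le\gamma T(K)+\gamma D_1m=\gamma T(K)+o(m)$.

\smallskip
Define $I(x)=x-1-\log x$ and $\ell(x)=\log\frac{\sinh(x/2)}{x/2}$. The total contribution of a vertex $v\in B$ to the exponent is
\[
-b_rd_v+d_v+\tfrac12ud_v^2-d_v\log\zeta_v=-d_v\big[I(b_r)-\ell(ud_v)\big].
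\]
By \eqref{gap} and \eqref{explore}, we obtain
\begin{equation}\label{weak}
W(C)\le Q(C)\,r^{|R_0|}\exp\Big\{-2\delta m+\gamma T(K)-\sum_{v\in B}d_v\big[I(b_r)-\ell(ud_v)\big]\Big\}.
\end{equation}

We have $0\le\ell'\le\frac12$ and $I(b)-\ell(s)=\kappa$. Outside the hub-free regime, (iii) gives $ud_v\le(1+\eta)s$, so
\[
I(b_r)-\ell(ud_v)\ge\kappa-2\eta-\eta s/2\ge(1-\varepsilon)\kappa .
\]
In the hub-free regime $b_r=O(qL)$, so $I(b_r)\ge(1-o(1))L$. There $\ell(ud_v)\le un/2\le(1-c/3)L$, and the bracket in \eqref{weak} is nonnegative. With \eqref{KK}, both cases give
\[
W(C)\,e^{\delta m+(1-\varepsilon)\Phi(F)}\le Q(C)\,e^{-\delta\Delta|B|/2}\times\begin{cases}r&\text{if }R=\emptyset,\\ e^{-\varepsilon L|R|/4}&\text{if }R\ne\emptyset.\end{cases}
\]

Within each group, the factors $Q(C)$ sum to at most one. There are at most $n^{2k}$ choices of $B$ and its degrees with $|B|=k$, and $\sum_{k\ge0}n^{2k}e^{-\delta\Delta k/2}=1+o(1)$. A nonempty core with $j$ edges has $D/3\le j\le M$, and at most $6j/D$ vertices. As $M/D^2=L^8$, the number of such cores is at most
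\[
j\,n^{6j/D}(36e\,j/D^2)^j=e^{o(Lj)}.
\]
Since $D\ge L$, nonempty cores contribute $n^{-\omega(1)}$ in total. The whole sum is at most $(1+o(1))r\le(1+\varepsilon)q$.

If $\alpha\le(3-c)L$, we are at weak coupling and in the hub-free regime, and (i) holds for every graph. Condition (ii) was used only in \eqref{KK}, which we can replace by $\gamma T(K)\le\alpha|K|/3\le(1-c/3)L|R|$. This proves the last assertion. \qed

\subsection{Proof of Proposition \ref{prop:key} at strong coupling}
Now $m\le M\le L^{10}$, so $B=\emptyset$. Take $R_0=\{e\}$. Call a test \emph{fresh} if its third vertex $z$ belongs to no edge activated before the current step. New pairs have price $r$ in fresh tests, and price $r'=L^{-12}/(1+w)=n^{-o(1)}$ in all other tests.

When a fresh triple $xyz$ is accepted, we call $x$ and $y$ the \emph{parents} of $z$. We also regard one endpoint of $e$ as the parent of the other. Edges joining a vertex to a parent are \emph{regular}. The other edges of $F$ are \emph{special}, and we denote their number by $\xi$. Order the vertices by their time of discovery.

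At each step, the fresh tests have $\sum\rho\le b_r$. The other tests with a new pair have $\sum\rho\le2Mwr'=o(1)$. If $T_0$ is the number of tests without new pairs, \eqref{explore} gives
\[
W(C)\le Q(C)\,r\,(r/r')^\xi\,e^{-2\delta m+\gamma T_0}.
\]

We claim that $T_0\le T(K)+(D_1+2)\xi$. Take a triangle counted by $T_0$, and look at the two edges at its last vertex. They are not both regular, since otherwise the test would have been fresh. If exactly one is special, the triangle is determined by that edge and a parent of its later endpoint. This accounts for at most $2\xi$ triangles. If both are special, every vertex of the triangle lies on one of its special edges. If such a triangle is not in $K$, consider its first peeled vertex. The triangle is determined by a special edge and one of the fewer than $D_1$ remaining neighbors of the first peeled endpoint of that edge. This proves the claim.

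Each vertex has at most two parents, so $|R|\le\xi+12|R|/D$, that is, $|R|\le(1+o(1))\xi$. Using \eqref{KK} and $\gamma D_1=o(L)$, we conclude that
\begin{equation}\label{strong}
W(C)\le Q(C)\,r\,e^{-2\delta m-(1/3-o(1))L\xi}.
\end{equation}
Thus $W(C)e^{\delta m+(1-\varepsilon)\Phi(F)}\le rQ(C)$, and summing completes the proof. \qed

\smallskip
We record a consequence for Section 6. Call an admissible cluster \emph{tame} if $|F|\le L^2$ and any two vertices have at most $\gamma^{-1}L(\log L)^{-1/4}$ common neighbors in $F$.

\begin{lemma}\label{lem:tame}
Assume \eqref{S} and $\gamma=O(1)$. The admissible clusters that are not tame have total weight $n^{-\omega(1)}$.
\end{lemma}

\begin{proof}
Proposition \ref{prop:key} disposes of the clusters with $|F|>L^2$. At weak coupling, all the others are tame. At strong coupling, \eqref{strong} disposes of the clusters with $\xi\ge\sqrt L$. Two vertices $x,y$ have at most $j+\xi+4$ common neighbors, where $j$ counts the vertices whose parents are $x$ and $y$. For fixed $x,y$, multiply by $L^{1/4}$ the prices in the fresh tests made at $xy$. The right side of \eqref{strong} then acquires a factor of at most $e^{\sqrt L}L^{-j/2}$. For $j\ge L/\sqrt{\log L}$, this factor is $n^{-\omega(1)}$.
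\end{proof}

\section{Law of large numbers and central limit theorem}

The limit theorems follow from the absence of complex zeros of $Z$. For this we use the Koteck\'y--Preiss criterion.

\begin{theorem}[\cite{KP}]\label{thm:KP}
Consider a finite hard-core polymer gas with complex activities $V$, and let $a\ge0$ be a function on polymers. Suppose that $\sum_{C'}|V(C')|e^{a(C')}\le a(C)$ for each $C$, where the sum runs over the polymers incompatible with $C$. Then the partition function does not vanish, and its logarithm is given by the cluster expansion. For each $C$, the terms of this expansion that involve a polymer incompatible with $C$ have absolute sum at most $a(C)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Take $\delta$ from Proposition \ref{prop:key} with $\varepsilon=\frac12$. Let $Z(z,\zeta)$ be the partition function with activities $\zeta W(C)e^{z|F|}$, so that $\E_\pi e^{zS_n}=Z(z,1)/Z$. For $|z|\le\delta/2$ and $|\zeta|\le\delta/(4q)$, Theorem \ref{thm:KP} applies with $a(C)=\delta|F|/2$. Summing its last assertion over the $N$ single edges gives $|\log Z(z,\zeta)|\le\delta N/2$. By Cauchy's estimate in $\zeta$,
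\begin{equation}\label{logZ}
\log Z(z,1)=\sum_{C\text{ admissible}}W(C)e^{z|F|}+O(Nq^2),\qquad |z|\le\delta/2 .
\end{equation}
By symmetry, the mean and the variance of $S_n$ are therefore $N\sum_{F\ni e}W(C)$ and $N\sum_{F\ni e}W(C)|F|$, up to $O(Nq^2)$.

A cluster with $k$ triples and $k+2$ vertices is a tree of triangles, and it has $2k+1$ edges. For fixed $k$ it is admissible. The trees containing $e$ have total weight $(1+o(1))p\,t_k\beta^k$, where $t(\beta)=\sum_kt_k\beta^k$ is the power series satisfying $t=e^{\beta t^2}$. This series converges for $\beta<1/(2e)$, and
\[
p\,t(\beta)=q,\qquad p\sum_k(2k+1)t_k\beta^k=\frac q{1-2b}.
\]
Proposition \ref{prop:key} holds for every $\varepsilon$. Hence the admissible clusters containing $e$, other than trees with at most $k_0$ triples, have weight at most $(\varepsilon(k_0)+o(1))q$, where $\varepsilon(k_0)\to0$ as $k_0\to\infty$. The proposition also gives $\sum_{F\ni e}W(C)|F|^2=O(q)$. By Cauchy--Schwarz, these clusters are negligible in both sums. This gives the mean and the variance.

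The right side of \eqref{logZ} is $O(Nq)$ on the disc. So, for real $|t|\le\delta/4$,
\[
\log\E_\pi e^{it(S_n-\E_\pi S_n)}=-\tfrac12t^2\operatorname{Var}_\pi S_n+O(Nq|t|^3).
\]
Esseen's smoothing inequality gives the Kolmogorov bound. If $\alpha\le(3-c)L$, the same proof applies to the gas of all clusters, which represents $\mu$.
\end{proof}

\section{Metastability}

Throughout this section we assume \eqref{S}. Sample $(X'_0,\cM)$ from $\hat\pi$. Keep $\cM$ fixed, and let $X'_t$ follow the unrestricted dynamics, coupled so that $X_t\subseteq X'_t$.

\subsection{Lower bound on the lifetime}

\begin{lemma}\label{lem:flux}
For every $\varepsilon>0$, uniformly in $t\le e^{(1-\varepsilon)\Gamma}$, we have $\|\P(X'_t\in\cdot\,)-\pi\|_{\rm TV}=n^{-\omega(1)}$.
\end{lemma}

\begin{proof}
Call a good pair \emph{fragile} if the union of at most three of its shadows $F_i$ is not admissible. If this union violates (i), then $\delta\sum_i|F_i|\ge\delta M\ge\Gamma$. If it violates (ii), then $\sum_i|R(F_i)|\ge m_*$, because by peeling a set $S$ spans at most $|R(F_i)|+D|S|/3$ edges of $F_i$. If it violates (iii), then $\sum_i\Phi(F_i)\ge\kappa(d_*-3\Delta)=(1-o(1))\Gst$.

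Given distinct clusters occur together with probability at most the product of their weights. Proposition \ref{prop:key}, applied with $\varepsilon/4$ and summed over $e$, therefore gives
\[
\hat\pi(\text{fragile})\le3n^6e^{-(1-\varepsilon/2)\Gamma}.
\]

The measure $\nu\otimes\P$ is invariant. So the law of $(X'_t,\cM)$ is bounded above by $Z^{-1}\nu\otimes\P$ at all times, and its distance from $\hat\pi$ equals the probability of being bad. Counting the jumps from good to bad pairs, we bound this probability by
\begin{equation}\label{flux}
\frac tZ\sum_e\sum_{G\not\ni e}\nu(G)\,\P\big((G,\cM)\text{ good},\ (G+e,\cM)\text{ bad}\big).
\end{equation}
Order the triples containing $e$, and let $\cM_i$ be $\cM$ without those that come after the $i$-th. On the event in \eqref{flux}, the pair $(G+e,\cM_0)$ is good. One additional mark merges at most three clusters, so $(G+e,\cM_i)$ is fragile for some $i$. Moreover,
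\[
\nu(G)\,\P(\text{the triangles of $G+e$ in $\cM_i$ are }\cT)\le p^{-1}\,p^{|G+e|}w^{|\cT|}.
\]
Hence \eqref{flux} is at most $tn^3p^{-1}\hat\pi(\text{fragile})$. This is $n^{-\omega(1)}$, since $\Gamma/\log n\to\infty$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:life}]
Let $\mathcal D=\{G:|G|\ge N/2\}$ and $t=e^{(1-\varepsilon)\Gamma}$. By Theorem \ref{thm:clt} and Lemma \ref{lem:flux}, $\P(X_t\in\mathcal D)\to0$. Removing $j$ edges from $K_n$ destroys at least $j(n-2)/3$ triangles. Since $\alpha\ge(3+c)L$, this gives $\mu(\mathcal D^c)\le2^Ne^{-cLN/8}\to0$. Thus $\tmix>t$.

The chain started from $K_n$ dominates $\mu$ at all times. Therefore $\P(\tau\le t)\,\mu(\mathcal D)\le\P(X_t\in\mathcal D)\to0$.
\end{proof}

\subsection{Relaxation}
Write $\mathcal N(x)$ for the neighborhood of $x$ in a graph. The influence of the edge $xy$ on the other pairs at $x$ is controlled by
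\[
J_{xy}=pw\sum_{v\in\mathcal N(y)\setminus\{x\}}(1+w)^{|\mathcal N(x)\cap\mathcal N(v)\setminus\{y\}|}.
\]

\begin{lemma}\label{lem:J}
Let $\gamma=O(1)$ and let $\varepsilon>0$ be small. With $\pi$-probability $1-O(n^{-10})$, we have $\max_{x\ne y}J_{xy}\le b+O(\varepsilon)$, where the constant in $O(\varepsilon)$ is absolute.
\end{lemma}

\begin{proof}
Given the other clusters, $C$ is present with probability at most $W(C)/(1+W(C))\le1-e^{-W(C)}$. The function $J_{xy}$ is increasing. By Lemma \ref{lem:tame}, we may therefore replace $\pi$ by the union of the shadows in a Poisson process of tame clusters with intensity $W$. Fix $x,y$. In what follows we discard events of probability $O(n^{-12})$.

\emph{Clusters at $x$.} Expose the clusters containing $x$. Let $U$ be the union of their vertex sets, and let $S=\mathcal N(x)$. The sum of the degrees of $x$ in their shadows is compound Poisson, with mean at most $(1+\varepsilon)nq$ and jumps at most $L^2$. By Bernstein's inequality, it is at most $(1+2\varepsilon)nq+L^4$. Consequently
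\[
wq|S|\le b+O(\varepsilon),\qquad wq|U|=O(L^2),\qquad |U|\le n^{1-c/2}.
\]
Given their isomorphism types rooted at $x$, these clusters are placed independently and uniformly. So there is a constant $A_0$ such that every vertex $v\ne x$ lies in at most $A_0$ of them, and each of them shares at most $A_0$ vertices with the others. By tameness, $\gamma$ times the number of exposed edges from $v$ to $S$ is $o(L)$.

\emph{The other clusters.} For a pair $vz$ and $1\le\theta=O(1)$, symmetry and Proposition \ref{prop:key} give
\begin{equation}\label{sym}
\sum_{C\text{ tame},\ vz\in F}W(C)\,\theta^{|V(F)\cap S\setminus\{v,z\}|}\le(1+\varepsilon)q\Big(1+\frac{2\theta|S|}n\Big)^{2L^2}\le(1+2\varepsilon)q .
\end{equation}
Let $Y_v$ be the number of unexposed edges from $v$ to $S$. Since $\theta^j-1\le(\theta-1)j\theta^{j-1}$, the exponential formula for Poisson processes and \eqref{sym} yield
\begin{equation}\label{Yv}
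\E\,\theta^{Y_v}\le\exp\{(\theta-1)(1+2\varepsilon)q|S|\}.
\end{equation}
For $\theta=e^{A_1\gamma}$ with $A_1$ a large constant, the right side is $O(1)$. By Markov's inequality, we may assume that $(1+w)^{|\mathcal N(x)\cap\mathcal N(v)|}\le e^{\varepsilon L}$ for all $v\ne x$.

At most $A_0L^2$ terms of $J_{xy}$ have $yv$ exposed, and they contribute $o(1)$. The rest of $J_{xy}$ is at most $\sum_{v\ne x,y}H_v$, where
\[
H_v=pw\,\mathbf 1\{yv\text{ lies in an unexposed cluster}\}\min\big\{(1+w)^{|S\cap\mathcal N(v)\setminus\{y\}|},e^{\varepsilon L}\big\}.
\]
The vertices of $U$ contribute at most $2pwq|U|e^{\varepsilon L}=o(1)$ to the mean of this sum. For $v\notin U$, Mecke's formula together with \eqref{sym} and \eqref{Yv} at $\theta=1+w$ gives $\E H_v\le pwq\,e^{b+O(\varepsilon)}$. As $pe^b=q$, we get $\sum_v\E H_v\le b+O(\varepsilon)$.

The variable $H_v$ depends only on the unexposed clusters containing $v$, and each cluster has at most $2L^2$ vertices. Also $L^4H_v=o(1)$ uniformly. Finner's generalized H\"older inequality \cite{Fin} gives
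\[
\E\,e^{L^2\sum_vH_v}\le\prod_v\big(\E\,e^{2L^4H_v}\big)^{1/(2L^2)}\le e^{(b+O(\varepsilon))L^2}.
\]
Markov's inequality and a union bound over $x,y$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:meta}]
Suppose that a pair has $k$ common neighbors in $X_t$ and $k'$ in $X'_t$. Its two update probabilities differ by at most $pw(1+w)^{k'-1}(k'-k)$. Summing over all pairs, the differences total at most
\[
\sum_{\{x,y\}\in X'_t\setminus X_t}(J_{xy}+J_{yx})(X'_t).
\]
Let $g(t)=\E|X'_t\setminus X_t|$. Since $2b$ is bounded away from $1$, Lemmas \ref{lem:flux} and \ref{lem:J} give a constant $c'>0$ such that $g'(t)\le-c'g(t)+O(n^{-8})$ for $t\le e^{(1-\varepsilon)\Gamma}$. Hence $\P(X_t\ne X'_t)\le Ne^{-c't}+O(n^{-8})$. We conclude by Lemma \ref{lem:flux}.
\end{proof}

\section{Nucleation}

A \emph{schedule} is a finite sequence of pairs, to be updated in that order. It may be random, provided that it is independent of the uniform variables. A \emph{sweep} of a set of pairs updates each of them once.

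Suppose that a schedule of length at most $l$ takes the empty graph to $K_n$ with probability at least $\rho$. With probability at least $\frac12$, it occurs as a subsequence of the clock rings before time $2l$. Theorem \ref{thm:PW} then gives $\P(X_{2l}=K_n)\ge\rho/2$. By monotonicity the same bound holds from any initial graph, so
\begin{equation}\label{schedule}
\E\tau\le4l/\rho .
\end{equation}
Monotonicity also allows us to ignore any edges that we do not need.

\subsection{Nucleation by a clique}
In this subsection we assume only that $c/n\le p\le n^{-c}$ and $0<\gamma\le L$.

\begin{lemma}[Growth]\label{lem:growth}
Let $1+2L/\gamma\le k\le n$. There is a schedule of length $e^{O(L^2/\gamma)}$ that takes a given $k$-clique to $K_n$ with probability at least $\frac12\exp\{-O(k^2)e^{L-\gamma(k-1)/2}\}$.
\end{lemma}

\begin{proof}
Given a clique on $j\ge k$ vertices, repeatedly sweep the $j$ pairs joining it to one further vertex. From any state, a sweep makes all of them present with probability at least $\prod_{i\ge0}\sigma(\gamma i-L)=e^{-O(L^2/\gamma)}$. So after $e^{O(L^2/\gamma)}$ sweeps their law is within $e^{-2n}$ of its equilibrium.

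Deleting $i$ of these $j$ edges destroys at least $i(j-1)/2$ triangles. In equilibrium, all of them are therefore present with probability at least $\exp\{-je^{L-\gamma(j-1)/2}\}\ge e^{-n}$. Multiply these bounds over $j=k,\dots,n-1$.
\end{proof}

\begin{proposition}\label{prop:clique}
If $\alpha\ge(3+c)L$, then $\log\E\tau\le\Gcl+O(L^2/\gamma^2+L^2/\gamma)$.
\end{proposition}

Under \eqref{A}, the error term is $o(\Gcl)$.

\begin{proof}
Let $k=\lceil3L/\gamma\rceil+2\le n$, and run the dynamics on $[k]$ only. A graph with $m$ edges on $[k]$ has at most $m(k-2)/3$ triangles, with equality for $K_k$. So $K_k$ has the largest weight, and this weight is $e^{O(\gamma k^2)}$. Hence the total weight is at most $2^{k^2}e^{O(Lk)}$, and $K_k$ has equilibrium probability at least $2^{-k^2}$.

Consider a path from the empty graph to $K_k$ that completes $K_2,K_3,\dots$ in turn. Every graph on it has weight at least
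\[
\min_{j<k}\exp\Big\{-L\binom{j+1}2+\gamma\binom j3\Big\}\ge e^{-\Gcl-O(Lk)} .
\]
The conductance between two neighboring states is at least half the smaller of their weights. By the commute time identity \cite[Ch.~10]{LP}, the mean hitting time of $K_k$ is at most the total weight times the resistance of this path. This is $e^{\Gcl+O(k^2+Lk)}$.

On hitting $K_k$, the chain has coalesced with a stationary copy. So a schedule of length $e^{\Gcl+O(k^2+Lk)}$ ends in $K_k$ with probability at least $2^{-k^2-1}$. Conclude by Lemma \ref{lem:growth} and \eqref{schedule}.
\end{proof}

\subsection{Two facts about hubs}\label{sub:hubs}
Let $U$ be a set of $n'\ge n/3$ vertices. Suppose that the graph on $U$ is frozen and contains an Erd\H os--R\'enyi graph of density $q'\ge n^{-2/3}$. Whp the adjacency matrix of the latter differs from the constant matrix $q'$ by $O(\sqrt{nq'})$ in operator norm \cite{Vu}. Apply this bound to the indicator of a set $S\subseteq U$ of size $x$. It shows that, for every such $S$, at most
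\[
\chi(x)=O\Big(\frac n{\varepsilon^2q'x}\Big)
\]
vertices of $U$ have fewer than $(1-\varepsilon)q'x$ neighbors in $S$. The implied constant is absolute.

Put $a=(1-\varepsilon)\gamma q'$, and update the pairs between $U$ and a vertex $v\notin U$. When $v$ has $x$ neighbors in $U$, this number
\begin{equation}\label{rates}
\begin{aligned}&\text{increases at rate at least }(n'-x-\chi(x))\,\sigma(ax-L),\\ &\text{decreases at rate at most }\lambda_-(x):=\min\{x,\ xe^{L-ax}+\chi(x)\}.\end{aligned}
\end{equation}

Call $v$ a \emph{hub} if it is adjacent to at least $0.95n'$ vertices of $U$. Suppose that there are $j\ge AL/\gamma$ hubs, where $A$ is a large constant. At least $0.8n'$ vertices of $U$ miss at most $j/4$ of the hubs. Any two of these vertices have at least $j/2$ common neighbors. So after all pairs in $U$ have been updated, whp they form a clique.

\subsection{Nucleation by a star}

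\begin{proposition}\label{prop:star}
Assume \eqref{A}, \eqref{S}, $\alpha q\ge(2+c)L$ and $\Gst\le\Gcl$. Then $\log\E\tau\le(1+o(1))\Gst$.
\end{proposition}

\begin{proof}
Since $\Gst\ge1/(13wq)$, the assumptions imply
\[
\gamma=O(qL^3),\qquad w\sim\gamma,\qquad q\ge n^{-1/2-o(1)},\qquad L^2/\gamma=o(\Gst).
\]
Fix a small $\varepsilon>0$. Set aside $j=\lceil AL/\gamma\rceil=o(n)$ vertices, and let $U$ consist of the others.

\emph{The background.} We claim that a bounded number of sweeps of the pairs in $U$ produces whp a graph containing $G(n',q')$, where $q'=(1-\varepsilon)q$. If $b\le\varepsilon$, then $q'\le\sigma(-L)$ and one sweep is enough.

Otherwise $nq^2$ is at least a positive power of $n$. Put $q_0=0$ and $q_{i+1}=(1-\eta)pe^{(1-\eta)nwq_i^2}$. The map $x\mapsto pe^{nwx^2}$ is a contraction of $[0,q]$ with constant $2b$. So for small $\eta$, the increasing sequence $(q_i)$ exceeds $q'$ after boundedly many steps. At any step after the first sweep, the pairs whose latest uniform variable is at most $q_i$ form a graph with law $G(n',q_i)$. By Chernoff's bound, whp all its codegrees are at least $(1-\eta/2)nq_i^2$, at all steps. By induction on $i$, a pair updated in sweep $i$ is then present whenever its uniform variable is at most $q_i$. This proves the claim. We now freeze the graph on $U$.

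\emph{One hub.} Fix $v\notin U$, and let $x_1=\lfloor(1-\varepsilon)n\rfloor$. For $x\le x_1$, the degree of $v$ increases at rate at least
\[
\lambda_+(x)=(1-o(1))(n-x)\,\sigma(ax-L).
\]
For $x\ge1/(q\sqrt\gamma)$ this follows from \eqref{rates}, because $\chi(x)=o(n)$. For smaller $x$ it holds because $ax=o(1)$. The degree thus dominates the birth and death chain on $\{0,\dots,x_1\}$ with rates $\lambda_\pm$. Let $\varrho(x)=\lambda_+(x)/\lambda_-(x+1)$. We claim that
\begin{equation}\label{ratio}
\log\varrho(x)\ge\min\{\psi(x),(1-\varepsilon)L\},\qquad\psi(x)=\log\frac{np}{x+1}+(1-4\varepsilon)wqx-\varepsilon .
\end{equation}
To see this, put $\varphi=\log\frac{np}{x+1}+ax$, and note that $\varphi\ge\psi(x)+\varepsilon+2\varepsilon wqx$.

If $ax\le L$, then $\varrho(x)\ge(1-o(1))(1-x/n)\,e^\varphi/(1+e^{ax-L})$. The factor multiplying $e^\varphi$ is at least $e^{-\varepsilon}$ when $x\le\varepsilon n/2$ and $ax\le L/2$. In the remaining cases it is at least $\varepsilon/3$, while $wqx\ge\varepsilon L$.

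If $ax>L$, then $\lambda_+(x)\ge\varepsilon n/3$ and $\lambda_-(x+1)\le ne^{-\varphi}+\chi(x)$. Here $qx\ge L/\gamma\ge e^{(1-o(1))L}$, so $\chi(x)\le ne^{-(1-o(1))L}$. This proves \eqref{ratio}.

With $y=wq(x+1)$, and using $npwq=be^{-b}$, we have
\[
\psi(x)\ge(y-\log y)-(b-\log b)-4\varepsilon y-2\varepsilon .
\]
The right side is convex in $y$, is at least $-O(L)$, and is negative only for $y=O(s)$. By \eqref{integral} and $\kappa\ge s/13$, the negative parts of $\log\varrho(x)$ sum to at most $(1+O(\varepsilon))\Gst$. Since $\lambda_+\ge1$, the mean hitting time of $x_1$ from $0$ is
\[
\sum_{x\le z<x_1}\frac1{\lambda_+(z)}\prod_{i=x}^{z-1}\frac1{\varrho(i)}\le e^{(1+O(\varepsilon))\Gst}.
\]

Next, \eqref{ratio} and $\alpha q\ge(2+c)L$ give $\log\varrho(x)\ge Lg(x/n)-1$, where
\[
g(t)=\min\{(1-4\varepsilon)(2+c)t-1,\ 1-\varepsilon\}.
\]
For small $\varepsilon$, the concave function $t\mapsto\int_t^{1-\varepsilon}g$ is positive at $0$ and at $0.95$, and hence in between. So the stationary law of the birth and death chain gives mass at most $e^{-n}$ to $[0,0.95n]$. The chain coalesces with a stationary copy by the time it hits $x_1$. It follows that a schedule of length $e^{(1+O(\varepsilon))\Gst}$ makes $v$ a hub with probability at least $1-n^{-2}$.

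\emph{Conclusion.} Do this for each of the $j$ vertices, and then sweep $U$. By Subsection \ref{sub:hubs}, whp there is a clique on at least $2n/3$ vertices. By averaging, some fixed set of $j$ vertices is a clique with probability at least $2^{-j-1}=e^{-o(\Gst)}$. For large $A$, the schedule of Lemma \ref{lem:growth} takes this clique to $K_n$ with probability at least $\frac14$. Apply \eqref{schedule} and let $\varepsilon\to0$.
\end{proof}

Propositions \ref{prop:clique} and \ref{prop:star} give $\log\E\tau\le(1+o(1))\Gamma$. Together with \eqref{mixhit} and Markov's inequality, this completes the proof of Theorem \ref{thm:life}.

\section{Analysis above the spinodal}

\begin{proof}[Proof of Theorem \ref{thm:fast}]
Here $\alpha\asymp\beta/p^2$ is at least a positive power of $n$, so
\[
\mu(K_n)\ge\big(1+e^{L-\gamma(n-2)/3}\big)^{-N}\to1 .
\]
Whp some pair has not been updated by time $\log n$. This gives both lower bounds.

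For the upper bounds we may decrease $p$ until $\beta=\frac1{2e}+c$. Then $np^2$ is bounded below by a positive constant, and $\gamma p\asymp1/(np)$. By Theorem \ref{thm:PW}, monotonicity and \eqref{mixhit}, it suffices to find a censored dynamics that is in $K_n$ at a fixed time $O(\log n)$ with probability bounded below. We use repeatedly that whp every clock rings in a given interval of length $3\log n$.

\emph{Raising the density.} Choose an even integer $J$ and $\varepsilon>0$ with $(1-\varepsilon)^2(1-3/J)\beta>1/(2e)$. Then the sequence defined by
\[
y_0=0,\qquad y_{i+1}=(1-\varepsilon)e^{(1-3/J)\beta y_i^2}
\]
increases to infinity. Split the vertices into $J$ groups of nearly equal size. A \emph{round} treats each pair of groups in turn, updating only the pairs between those two groups, for a time $3\log n$. There are no edges inside the groups. So the codegrees of the pairs being updated do not change during such a block.

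Condition on the clocks, and lower the process further by capping the update probabilities in the $l$-th block at $A_lp$. The constants $A_1\le A_2\le\cdots$ are chosen below. The capped graph is a monotone function of the uniform variables, so its edges are positively associated by Harris's inequality.

We show by induction that after round $i$, each pair between groups is present with probability at least $y_ip$. Let $Y$ be the codegree of a pair updated in a block $l$ of round $i+1$. By positive association,
\[
\E(1+w)^Y\ge(1+wy_i^2p^2)^{(1-2/J)n-2}\ge e^{(1-3/J)\beta y_i^2}.
\]
Before this block the graph is dominated by $G(n,A_{l-1}p)$. Hence $\E(1+w)^{2Y}$ is bounded in terms of $A_{l-1}$. If $A_l$ is large enough, it follows that
\[
\E\min\{\sigma(\gamma Y-L),A_lp\}\ge(1-\varepsilon)p\,\E(1+w)^Y\ge y_{i+1}p .
\]

Fix a large constant $A'$, and stop when $y_i\ge A'$. Let $U$ be the union of half of the groups, and $n'=|U|$. The degree into $U$ of a vertex outside $U$ has mean at least $A'pn'$ and second moment $O(p^2n^2)$. By the Paley--Zygmund inequality, it exceeds $2x_0$ with probability bounded below, where $x_0=A'pn'/4$. So with probability bounded below, a positive fraction of the vertices outside $U$ have this property.

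\emph{Creating hubs.} Update the pairs in $U$ for a time $3\log n$. The graph on $U$ then contains whp an independent copy of $G(n',p/2)$. Next update only the pairs between $U$ and its complement. We apply \eqref{rates} with $q'=p/2$ and $\varepsilon=\frac12$.

For $x_0\le x\le0.99n'$ we have $\chi(x)=O(n/A')$ and $ax\asymp x/(np)$. If $A'$ is large, the upward rate is therefore at least $\min\{4x,n'/400\}$. The downward rate is at most $x$, and it is $o(n)$ for $x\ge n'/1600$. So throughout this range, the upward rate is at least $x/400$ and at least four times the downward rate. In particular the drift of $1/x$ is at most $-1/(800x)$, and the degree leaves the range within time $O(\log n)$ whp. Comparison with a biased random walk shows that whp a degree started above $2x_0$ leaves at the top, and then stays above $0.95n'$ for any time $O(\log n)$. Thus, with probability bounded below, we obtain a number of hubs proportional to $n$, which is much larger than $L/\gamma$.

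\emph{Filling the graph.} Update the pairs in $U$ for a time $3\log n$. By Subsection \ref{sub:hubs}, this creates whp a clique on at least $n/4$ vertices. Then stop censoring, and run for a time $9\log n$. Whp, every update of a pair with at least $AL/\gamma$ common neighbors produces an edge, so the clique persists.

After the first third of this time, whp every vertex has at all times at least $np/10$ neighbors in the clique. For this it suffices to count the pairs whose latest uniform variable is at most $\sigma(-L)$. Since $\gamma np\asymp1/p\gg L$, after the second third every vertex is joined to the whole clique. After the last third the graph is complete.
\end{proof}

\section{Comparison with the mean-field approximation}

The mean-field model of \cite{BCM} replaces the number of triangles by a multiple of the cube of the number of edges. Applied formally to sparse parameters, it gives the fixed-point equation $q=pe^{\alpha q^2}$ and the variance $Nq/(1-2\alpha q^2)$. By Theorem \ref{thm:clt}, these formulas describe the metastable state once $\alpha$ is replaced by $n(e^{\alpha/n}-1)$. The correction matters when $np^2\asymp1$, where codegrees are not concentrated.

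The approximation fails for the lifetime. At fixed $\beta$ it predicts a barrier of order $n^2q$, the cost of raising the density everywhere at once. The true barrier is at most $\Gst\asymp nq$, because the collapse starts from a localized droplet.

Our results leave out the windows around the curves $\beta=1/(2e)$, $\alpha q=2L$ and $\alpha=3L$, and they determine only the leading order of $\log\tmix$. Theorems \ref{thm:fast} and \ref{thm:meta} are proved only for bounded $\gamma$.

\end{document}
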